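\documentclass[10pt,journal,compsoc,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{scheme}{Scheme}[section]

\def\R{\mathbb R}
\def\L{\mathcal L}
\def\bw{\mathbf w}
\def\bd{\mathbf d}
\def\bc{\mathbf c}
\def\bg{\mathbf g}
\def\bv{\mathbf v}
\def\bz{\mathbf z}
\def\bpi{\boldsymbol\pi}
\def\bphi{\boldsymbol\varphi}
\def\bdel{\boldsymbol\delta}
\def\ee{\mathrm e}
\def\ii{\mathrm i}
\def\ADMM{{\tt FedADMM}}
\def\CADMM{{\tt FedADMM-C}}

\begin{document}
\title{Sharp Rates for Federated Learning via Inexact ADMM}
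\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{
\begin{abstract}
Zhou and Li showed that their inexact ADMM for nonconvex federated learning drives the squared gradient to $O(s_0^2/T)$ in $T$ rounds if every block of $s_0$ rounds involves all clients. We determine the worst case of this algorithm. With penalties equal to $\lambda$ times the local smoothness constants, it is of order $\min\{1,(\lambda s_0+s_0^2/\lambda)/T\}$ for every $\lambda\ge3$. The upper bound extends to all $\lambda>2$, and convergence can fail when $\lambda\le2$. The best penalty therefore gives $s_0^{3/2}/T$, and none gives the optimal $s_0/T$. We then add one scalar relaxation to the server step. The resulting method needs no bound on the delays and attains $s_0/T$. More generally, its rate is governed by the delay averaged over both clients and rounds, rather than by the largest delay. For every participation schedule in which no client dominates, this rate is optimal among zero-respecting algorithms up to a logarithmic factor.
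\end{abstract}}
\maketitle
\IEEEdisplaynontitleabstractindextext

\section{Introduction}
\IEEEPARstart{F}{ederated} learning (FL) trains a model on data that stay with the clients \cite{mcmahan}. Usually only some clients are available in a round, so the server must work with outdated information about the others. The alternating direction method of multipliers (ADMM) suits this setting, because its dual variables remove the need for similar local datasets. This paper asks how much the absence of clients slows ADMM down, and how much of that loss is unavoidable.

\subsection{Prior arts}
Below, $T$ is the number of rounds and a rate is a bound on the smallest squared gradient norm.

\subsubsection{ADMM with partial participation}
Hong, Luo and Razaviyayn \cite{hong} proved that nonconvex consensus ADMM converges under essentially cyclic updates. Their descent argument works when the penalty exceeds twice the smoothness constant, and Themelis and Patrinos \cite{themelis} showed that this range is tight for general two-block problems. Rates of order $1/T$ under random sampling were obtained in \cite{feddr,wang}.

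Our starting point is the algorithm \ADMM\ of Zhou and Li \cite{zhou}, which allows inexact subproblems, several local steps per round and deterministic schedules. Suppose that each of the $m$ clients appears in every block of $s_0$ rounds and that each penalty $\sigma_i$ is at least three times the corresponding smoothness constant. Then \cite[Theorem 4.3]{zhou} gives a rate of order $s_0^2\,m\max_i\sigma_i/T$. Later variants add adaptive penalties \cite{insa} or inertia \cite{inertial}. We know of no improvement of the dependence on $s_0$ for this algorithm, and of no matching lower bound.

\subsubsection{Dependence on the delays}
Methods that aggregate stored gradients do better. For arbitrary participation, the noise-free part of the bound for {\tt FedSUM} \cite{fedsum} is linear in the largest delay, with step sizes tuned to that delay. Wu et al.\ \cite{wu} avoid the tuning by limiting the sum of the step sizes taken since the oldest stored gradient was computed. In both cases the stalest client sets the pace, however small its weight.

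\subsubsection{Lower bounds}
The standard nonconvex lower bound comes from the chain function of Carmon et al.\ \cite{carmon}. Splitting a chain among clients yields bounds on communication \cite{arjevani,fedpd}. Lower bounds with unequal client availability appear in \cite{fedstale,tyurin}.

\subsection{Our contributions}
Let $L$ be the weighted mean of the local smoothness constants and $\Delta$ the initial optimality gap.
\begin{itemize}
\item[a)] {\it The exact rate of \ADMM.} With penalties equal to $\lambda\ge3$ times the smoothness constants, the worst case is
\[
\Theta\Big(L\Delta\min\Big\{1,\frac{\lambda s_0+s_0^2/\lambda}{T}\Big\}\Big)
\]
for all $s_0$, all $T$ and any number of local steps; see Theorems \ref{thm:plain} and \ref{thm:exact}. Taking $\lambda=3\sqrt{s_0}$ improves the $s_0^2$ of \cite{zhou} to $s_0^{3/2}$, and no $\lambda$ does better.

\item[b)] {\it A rate governed by the average delay.} A relaxed server step gives an algorithm, \CADMM, with rate $O(L\Delta/\theta_T)$ for every schedule, where $\theta_T$ is an explicit clock attached to the schedule; see Theorem \ref{thm:clock}. This rate is $O(s_0L\Delta/T)$ in the setting of \cite{zhou}. It is always $O(\bar AL\Delta/T)$, where $\bar A$ is the delay averaged over clients and rounds. In the noise-free smooth setting, this improves on \cite{fedsum,wu} by a factor that can be of order $m$.

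\item[c)] {\it Optimality for each schedule.} If no client carries more than two thirds of the total smoothness, no zero-respecting algorithm beats $L\Delta/\theta_T$ by more than a logarithmic factor, even with unlimited local computation. In the worst case over the schedules of \cite{zhou}, the logarithm disappears; see Theorem \ref{thm:all}.

\item[d)] {\it Minimal conditions.} The upper bounds hold for every $\lambda>2$ without coercivity, and the threshold $2$ is sharp. Moreover, \CADMM\ converges whenever each client is selected infinitely often; see Theorem \ref{thm:global} and Proposition \ref{prop:two}.
\end{itemize}

\subsection{Organization}
Section \ref{sec:pre} fixes the notation and the problem. Section \ref{sec:alg} describes the two algorithms. Upper bounds are stated in Section \ref{sec:conv} and lower bounds in Section \ref{sec:lower}. Section \ref{sec:end} concludes, and all proofs are in the appendices.

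\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $[m]:=\{1,\dots,m\}$ and $a_+:=\max\{a,0\}$, and $\|\cdot\|$ is the Euclidean norm. A function is $r$-smooth if its gradient is $r$-Lipschitz. The symbol $\sum_i$ denotes a sum over all clients. Constants hidden in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

\subsection{Federated learning}
Client $i$ holds an $r_i$-smooth loss $f_i:\R^n\to\R$ and a weight $\alpha_i>0$, with $\sum_i\alpha_i=1$. Put
\[
h_i:=\alpha_if_i,\qquad L_i:=\alpha_ir_i,\qquad L:=\sum\nolimits_iL_i .
\]
The goal is to minimize $f:=\sum_ih_i$, or equivalently to solve
\begin{equation}\label{eq:prob}
\min_{\bw,\bw_1,\dots,\bw_m}\ \sum\nolimits_ih_i(\bw_i)\quad\text{s.t.}\quad \bw_i=\bw,\ i\in[m].
\end{equation}

\subsection{ADMM}
Given penalties $\sigma_i>0$, let $\sigma:=\sum_i\sigma_i$ and $p_i:=\sigma_i/\sigma$, and write $p(S):=\sum_{i\in S}p_i$. The augmented Lagrangian of \eqref{eq:prob} is
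\[
\L:=\sum\nolimits_i\Big(h_i(\bw_i)+\langle \bw_i-\bw,\bpi_i\rangle+\frac{\sigma_i}{2}\|\bw_i-\bw\|^2\Big).
\]
A point $(\bw,(\bw_i),(\bpi_i))$ is stationary for \eqref{eq:prob} if $\bw_i=\bw$ and $\bpi_i=-\nabla h_i(\bw)$ for all $i$, and $\nabla f(\bw)=0$.

\section{FL via Inexact ADMM}\label{sec:alg}
\subsection{Algorithmic design}
Algorithm \ref{alg} is indexed by rounds. With $\eta_t\equiv1$ it is \ADMM\ from \cite{zhou}, whose iteration $k$ lies in round $t=\lceil k/k_0\rceil$. We call $\{\Omega^t\}$ the schedule.

\begin{algorithm}[h]
Choose $k_0\ge1$, $\bw^0$ and $\bw_i^0$. Set $\Omega^0=[m]$. Each client sets $\bpi_i^0=-\nabla h_i(\bw_i^0)$ and uploads $\bz_i^0=\sigma_i\bw_i^0+\bpi_i^0$.

\For{$t=1,2,\dots$}{
\underline{\it Global averaging:} With some $\eta_t\in(0,1]$, the server computes
\[
\widehat\bw^t=\frac1\sigma\sum\nolimits_i\bz_i^{t-1},\qquad \bd^t=\widehat\bw^t-\bw^{t-1},\qquad \bw^t=\bw^{t-1}+\eta_t\bd^t,
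\]
and sends $\bw^t$ to a nonempty set $\Omega^t\subseteq[m]$.

\underline{\it Local update:} Each $i\in\Omega^t$ performs $k_0$ steps $(\bw_i,\bpi_i)\mapsto(\bw_i^+,\bpi_i^+)$, each with its own tolerance $\epsilon\ge0$:
\[
\|\nabla h_i(\bw_i^+)+\bpi_i+\sigma_i(\bw_i^+-\bw^t)\|^2\le\epsilon,\qquad \bpi_i^+=\bpi_i+\sigma_i(\bw_i^+-\bw^t).
\]
It calls the result $(\bw_i^t,\bpi_i^t)$ and uploads $\bz_i^t=\sigma_i\bw_i^t+\bpi_i^t$.

\underline{\it Local invariance:} Each $i\notin\Omega^t$ keeps its variables.
}
\caption{\ADMM\ ($\eta_t=1$) and \CADMM\ ($\eta_t=\theta_t-\theta_{t-1}$).}\label{alg}
\end{algorithm}

\subsection{Coping with stragglers}
For $t\ge1$, let $l_i(t):=\max\{l<t:i\in\Omega^l\}$ be the last round before $t$ in which client $i$ took part. Define the \emph{clock} of the schedule by
\begin{equation}\label{eq:clock}
\theta_0:=0,\qquad \theta_t:=1+\sum\nolimits_ip_i\,\theta_{l_i(t)} .
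\end{equation}
Equivalently, the mean age of the stored messages, measured on this clock, is always one:
\begin{equation}\label{eq:age}
\sum\nolimits_ip_i\,(\theta_t-\theta_{l_i(t)})=1 .
\end{equation}
The clocked algorithm \CADMM\ uses $\eta_t:=\theta_t-\theta_{t-1}$. This costs the server one stored scalar per client and no communication. Under full participation $\eta_t=1$, so the two algorithms coincide.

Damping the server step of ADMM is a known device \cite{chang,insa}. Rule \eqref{eq:age} can be viewed as the step-size principle of \cite{wu} with the maximum over clients replaced by a weighted mean.

To compare the clock with ordinary delays, put
\[
A_t:=\sum\nolimits_ip_i\,(t-l_i(t)),\qquad \bar A:=\frac1T\sum\nolimits_{t=1}^TA_t .
\]
\begin{lemma}\label{lem:clock}
The following hold for every schedule.
\begin{itemize}
\item[a)] $\theta_1=1$ and $0<\theta_t-\theta_{t-1}\le1$.
\item[b)] If every client is selected in some round among $a,\dots,b$, then $\theta_{b+1}\ge\theta_a+1$.
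\item[c)] If $a<b$ and no client of $S\neq\emptyset$ is selected in rounds $a+1,\dots,b-1$, then $\theta_b-\theta_a\le1/p(S)$.
\item[d)] $\theta_T\ge T/(4\bar A)$.
\end{itemize}
\end{lemma}

\section{Convergence analysis}\label{sec:conv}
\subsection{Some assumptions}
\begin{assumption}\label{ass}
Each $f_i$ is $r_i$-smooth and $f^*:=\inf f>-\infty$. There is $\lambda>2$ with $\sigma_i\ge\lambda L_i$ for all $i$. Finally, $E:=\sum_iE_i/\sigma_i<\infty$, where $E_i$ is the sum of the tolerances over all local steps of client $i$.
\end{assumption}
The geometrically decreasing tolerances of \cite{zhou} satisfy the last condition. Let $\L^t$ be the value of $\L$ after round $t$, and set
\[
\mu:=1-2/\lambda,\qquad \Delta:=\L^0-f^*+22E/\mu .
\]
With exact subproblems and a common start $\bw_i^0=\bw^0$, we have $\Delta=f(\bw^0)-f^*$.

A set $J$ of consecutive rounds $t\ge1$ is a \emph{covering block} if $\bigcup_{t\in J}\Omega^t=[m]$. The participation rule of \cite{zhou} reads as follows.
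\begin{scheme}\label{sch}
For every $j\ge0$, the set $\{js_0+1,\dots,(j+1)s_0\}$ is a covering block.
\end{scheme}

\subsection{Global convergence}
Everything rests on one descent estimate, which follows the pattern of \cite{hong,zhou}. Let $\bphi_i^t:=\nabla h_i(\bw_i^t)+\bpi_i^t$. For $t\ge1$ and $i\in\Omega^t$, define
\[
\rho_{i,t}:=\max_{u\in\{t-1,t\}}\Big(\|\bw_i^u-\bw^t\|+\|\bphi_i^u\|/\sigma_i\Big).
\]
Thus $\rho_{i,t}$ controls the state of the client both before and after round $t$.

\begin{lemma}\label{lem:descent}
Under Assumption \ref{ass}, for any schedule, any $\eta_t\in(0,1]$ and any $T\ge1$,
\[
f(\bw^T)-f^*+\sum_{t=1}^T\Big(\frac{\sigma\eta_t}{2}\|\bd^t\|^2+\frac{\mu}{25}\sum_{i\in\Omega^t}\sigma_i\rho_{i,t}^2\Big)\le\Delta .
\]
\end{lemma}

\begin{theorem}\label{thm:global}
Let Assumption \ref{ass} hold. Run either \ADMM\ under Scheme \ref{sch}, or \CADMM\ with every client selected infinitely often. Then
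\[
\nabla f(\bw^t)\to0,\qquad \bw_i^t-\bw^t\to0,\qquad \bpi_i^t+\nabla h_i(\bw^t)\to0\qquad(i\in[m]).
\]
In particular, every accumulation point is stationary for \eqref{eq:prob}.
\end{theorem}

\subsection{Convergence rate}
We begin with the unmodified algorithm.
\begin{theorem}\label{thm:plain}
Let Assumption \ref{ass} hold and let $J_1,J_2,\dots$ be disjoint covering blocks. Then \ADMM\ satisfies
\begin{equation}\label{eq:blocks}
\sum_j\frac{\max_{t\in J_j}\|\nabla f(\bw^t)\|^2}{57\sigma/\mu+2L^2|J_j|/\sigma}\le\Delta .
\end{equation}
In particular, under Scheme \ref{sch} and for $T$ a multiple of $s_0$,
\begin{equation}\label{eq:plain}
\frac1T\sum_{t=1}^T\|\nabla f(\bw^t)\|^2\le\Big(\frac{57\sigma s_0}{\mu}+\frac{2L^2s_0^2}{\sigma}\Big)\frac{\Delta}{T}.
\end{equation}
The choice $\sigma_i=3\sqrt{s_0}\,L_i$ makes the right-hand side at most $514\,s_0^{3/2}L\Delta/T$.
\end{theorem}
In \cite{zhou} the coefficient of $s_0^2$ is of order $m\max_i\sigma_i$ and grows with the penalty. Here it is $2L^2/\sigma$ and decreases with the penalty. The clocked algorithm removes this term altogether.

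\begin{theorem}\label{thm:clock}
Under Assumption \ref{ass}, for every schedule and every $T\ge1$, \CADMM\ satisfies
\[
\sum_{t=1}^T\eta_t\|\nabla f(\bw^t)\|^2\le\frac{540\,\sigma\Delta}{\mu},
\qquad\text{and hence}\qquad
\min_{t\in[T]}\|\nabla f(\bw^t)\|^2\le\frac{540\,\sigma\Delta}{\mu\,\theta_T}.
\]
\end{theorem}
Parts b) and d) of Lemma \ref{lem:clock} give $\theta_T\ge T/s_0$ under Scheme \ref{sch} and $\theta_T\ge T/(4\bar A)$ in general. This yields the following.

\begin{corollary}\label{cor}
With $\sigma_i=4L_i$, \CADMM\ satisfies $\min_{t\in[T]}\|\nabla f(\bw^t)\|^2=O(\bar AL\Delta/T)$ for every schedule. Under Scheme \ref{sch}, the same minimum is also $O(s_0L\Delta/T)$.
\end{corollary}

\begin{remark}
The quantity $\bar A$ never exceeds the largest delay $\max_{i,t}(t-l_i(t))$, and it can be much smaller. Take equal weights and equal $r_i$. Suppose one client appears every $s$ rounds and the others appear in every round. Then $\bar A\le1+s/m$, so the rate is $O((1+s/m)L\Delta/T)$. The guarantees in \cite{fedsum,wu} are of order $sL\Delta/T$ for this schedule. Those papers also treat stochastic gradients \cite{fedsum} and nonsmooth regularizers \cite{wu}, which we do not.
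\end{remark}

\section{Lower bounds}\label{sec:lower}
In this section $\sigma_i=\lambda L_i$, so that $p_i=L_i/L$, and all subproblems are solved exactly. Except in Proposition \ref{prop:two}, the start is common, so $\Delta=f(\bw^0)-f^*$.

\subsection{Effect of the penalty}
\begin{proposition}\label{prop:two}
Let $0<\lambda\le2$ and $k_0\ge1$. There is a problem with two clients, a coercive objective and strongly convex subproblems on which, under full participation and from a suitable start, $|w_i^t-w^t|$ is a positive constant. If $\lambda<2$ or $k_0$ is even, one can also arrange that $f'(w^t)$ is a nonzero constant.
\end{proposition}

\subsection{Effect of the schedule}
The next result shows that Theorem \ref{thm:clock} describes \CADMM\ correctly on each schedule.
\begin{proposition}\label{prop:linear}
Let $\lambda>2$. For any weights, constants $r_i$, schedule, $k_0$ and $T$, there are losses on $\R$ for which both algorithms have
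$|f'(w^t)|^2=L\Delta/(\theta_T/\lambda+1/2)>0$ for all $t\in[T]$.
\end{proposition}

Now let $\mathcal R(\lambda,s_0,k_0,T)$ be the supremum of $\min_{t\in[T]}\|\nabla f(\bw^t)\|^2/(L\Delta)$ for \ADMM. The supremum is over all $m$ and $n$, all weights, all smooth losses bounded from below and all schedules obeying Scheme \ref{sch}.

\begin{theorem}\label{thm:exact}
There is an absolute constant $c>0$ such that, for all $\lambda>2$ and all integers $s_0,k_0,T\ge1$,
\[
c\min\Big\{1,\frac{\lambda s_0+s_0^2/\lambda}{T}\Big\}\le\mathcal R(\lambda,s_0,k_0,T)\le\frac{114}{\mu}\min\Big\{1,\frac{\lambda s_0+s_0^2/\lambda}{T}\Big\}.
\]
The lower bound already holds with $n\le5$ and $m\le s_0+1$.
\end{theorem}
So the factor $s_0^2$ in \cite{zhou} is correct at the smallest penalty $\lambda=3$ allowed there. Since $\lambda s_0+s_0^2/\lambda\ge2s_0^{3/2}$, no tuning of $\lambda$ or $k_0$ makes \ADMM\ linear in $s_0$.

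\subsection{General algorithms}
The following model adapts the zero-respecting algorithms of \cite{carmon} to a schedule.
\begin{definition}
A set $V\subseteq[n]$ is closed for client $i$ if $\nabla f_i(\bw)$ is supported in $V$ whenever $\bw$ is. Let $\mathrm{cl}_i(V)$ be the smallest such set containing $V$. Put $V^0:=\emptyset$ and $V^{t+1}:=\bigcup_{i\in\Omega^t}\mathrm{cl}_i(V^t)$. An algorithm is zero-respecting if its output $\bw^t$ is supported in $V^t$ for every $t$.
\end{definition}
This model allows any number of local gradient evaluations, messages of any size and advance knowledge of the schedule. It contains Algorithm \ref{alg} started at zero, because an exact local solution is a limit of gradient steps.

\begin{theorem}\label{thm:all}
Fix weights and constants $r_i$ with $\max_ip_i\le2/3$, and let $K:=1+\ln(1/\min_ip_i)$. There is an absolute constant $c>0$ with the following properties.
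\begin{itemize}
\item[a)] For every schedule and every $T$, there are bounded $r_i$-smooth losses such that every zero-respecting algorithm has
\[
\min_{t\in[T]}\|\nabla f(\bw^t)\|^2\ge\frac{cL\Delta}{K\theta_T}>0,\qquad \Delta=f(0)-f^*.
\]
\item[b)] For every $s_0$, there is a schedule obeying Scheme \ref{sch} for which a) holds with $K\theta_T$ replaced by $\lceil T/s_0\rceil$.
\end{itemize}
\end{theorem}
When the $L_i$ are equal, $K=1+\ln m$. Some bound on $\max_ip_i$ is necessary, since a single client could solve its problem without communicating.

\section{Conclusion}\label{sec:end}
The worst-case rate of \ADMM\ is now known up to constants in the penalty, the block length and the number of rounds. Its best dependence on the block length is $s_0^{3/2}$. Relaxing the server step by the increments of the clock gives the optimal linear dependence and replaces the largest delay by an average. One gap remains: for an individual schedule, Theorems \ref{thm:clock} and \ref{thm:all} differ by the factor $K$, and we have not determined whether it can be removed.

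\appendices
\section{Some basics}
An $r$-smooth function $h$ satisfies
\begin{equation}\label{eq:smooth}
|h(\bw)-h(\bv)-\langle\nabla h(\bv),\bw-\bv\rangle|\le\tfrac r2\|\bw-\bv\|^2 .
\end{equation}
The definitions of $\widehat\bw^t$ and $\bphi_i^{t-1}$ give, for every $\bv\in\R^n$,
\begin{equation}\label{eq:grad}
\nabla f(\bv)=\sum\nolimits_i\Big(\nabla h_i(\bv)-\nabla h_i(\bw_i^{t-1})+\bphi_i^{t-1}+\sigma_i(\bw_i^{t-1}-\widehat\bw^t)\Big).
\end{equation}

We also need the one-sided maximal inequality of Hardy and Littlewood \cite{hl}, whose classical proof we recall. Given positive weights $\eta_1,\dots,\eta_T$ and a nonnegative sequence $a$, put
\[
\|a\|_\eta^2:=\sum_{t=1}^T\eta_ta_t^2,\qquad (Ma)_t:=\max_{0\le l<t}\frac{\sum_{u=l+1}^t\eta_ua_u}{\sum_{u=l+1}^t\eta_u}.
\]
\begin{lemma}\label{lem:max}
$\|Ma\|_\eta\le2\|a\|_\eta$.
\end{lemma}
\begin{proof}
Fix $\gamma>0$ and let $U:=\{t:(Ma)_t>\gamma\}$. Take the largest $t\in U$, and then the largest $l<t$ for which the weighted mean of $a$ over $(l,t]$ exceeds $\gamma$. For $l<u<t$ the mean over $(u,t]$ is at most $\gamma$, so the mean over $(l,u]$ exceeds $\gamma$. Hence $(l,t]\subseteq U$. Repeating this within $[l]$ partitions $U$ into intervals with mean above $\gamma$, so $\gamma\sum_{t\in U}\eta_t\le\sum_{t\in U}\eta_ta_t$. Integrating over $\gamma$ gives $\frac12\|Ma\|_\eta^2\le\sum_t\eta_ta_t(Ma)_t\le\|a\|_\eta\|Ma\|_\eta$.
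\end{proof}

\section{Proof of Lemma \ref{lem:clock}}
\begin{proof}
a) Clearly $\theta_1=1$. For $t\ge2$, subtracting two instances of \eqref{eq:clock} gives
\[
\theta_t-\theta_{t-1}=\sum\nolimits_{i\in\Omega^{t-1}}p_i(\theta_{t-1}-\theta_{l_i(t-1)}).
\]
By induction, this is a nonempty sum of positive terms taken from \eqref{eq:age} at time $t-1$. It therefore lies in $(0,1]$.

b) Here $l_i(b+1)\ge a$ for all $i$, so \eqref{eq:clock} applies.

c) Here $l_i(b)\le a$ for $i\in S$, so \eqref{eq:age} gives $p(S)(\theta_b-\theta_a)\le1$.

d) Put $A:=2\bar A$ and $N(t):=\#\{u\in[t]:A_u\le A\}$. We show $\theta_t\ge N(t)/A$ by induction. If $A_t>A$, then $N(t)=N(t-1)$ and a) suffices. Otherwise, since $N(l)\ge N(t)-(t-l)$,
\[
\theta_t\ge1+\sum\nolimits_ip_iN(l_i(t))/A\ge1+(N(t)-A_t)/A\ge N(t)/A .
\]
Markov's inequality gives $N(T)\ge T/2$, which proves d).
\end{proof}

\section{Proofs of theorems in Section \ref{sec:conv}}
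\subsection{Proof of Lemma \ref{lem:descent}}
We bound the change of $\L$ in a server step and in a local step, and then bound $\L$ from below.
\begin{proof}
\underline{Server step.} As a function of $\bw$, the Lagrangian is a constant plus $\frac\sigma2\|\bw-\widehat\bw^t\|^2$. It therefore decreases by $\frac\sigma2(2\eta_t-\eta_t^2)\|\bd^t\|^2\ge\frac{\sigma\eta_t}2\|\bd^t\|^2$.

\underline{Local step.} Consider one step of client $i$ in round $t$. Let $\bphi_i$ and $\bphi_i^+$ be the values of $\nabla h_i(\bw_i)+\bpi_i$ before and after it, so that $\|\bphi_i^+\|^2\le\epsilon$. Put $\bdel:=\bw_i^+-\bw_i$ and $\xi:=\|\bphi_i\|+\|\bphi_i^+\|$. Then
\begin{equation}\label{eq:dual}
\sigma_i\|\bw_i^+-\bw^t\|=\|\bpi_i^+-\bpi_i\|\le L_i\|\bdel\|+\xi .
\end{equation}
The change of $\L$ equals
\[
D:=h_i(\bw_i^+)-h_i(\bw_i)+\langle\bdel,\bpi_i^+\rangle-\frac{\sigma_i}2\|\bdel\|^2+\frac1{\sigma_i}\|\bpi_i^+-\bpi_i\|^2 .
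\]
Substitute $\bpi_i^+=\bphi_i^+-\nabla h_i(\bw_i^+)$ and use \eqref{eq:smooth}, \eqref{eq:dual} and $L_i\le\sigma_i/\lambda\le\sigma_i/2$. This gives
\[
D\le-\frac{\sigma_i}2\Big(1-\frac1\lambda-\frac2{\lambda^2}\Big)\|\bdel\|^2+2\xi\|\bdel\|+\frac{\xi^2}{\sigma_i}.
\]
The bracket equals $\mu(1+1/\lambda)\ge\mu$, and $2\xi\|\bdel\|\le\frac{\mu\sigma_i}4\|\bdel\|^2+\frac{4\xi^2}{\mu\sigma_i}$. Hence
\begin{equation}\label{eq:step}
D\le-\frac{\mu\sigma_i}4\Big(\|\bdel\|^2+\frac{\xi^2}{\sigma_i^2}\Big)+\frac{21\xi^2}{4\mu\sigma_i}.
\end{equation}
By \eqref{eq:dual}, both $\|\bw_i-\bw^t\|+\|\bphi_i\|/\sigma_i$ and $\|\bw_i^+-\bw^t\|+\|\bphi_i^+\|/\sigma_i$ are at most
\[
\tfrac32\|\bdel\|+2\xi/\sigma_i\le\tfrac52\big(\|\bdel\|^2+\xi^2/\sigma_i^2\big)^{1/2}.
\]
Apply this to the first or the last step of the round, according to where the maximum defining $\rho_{i,t}$ is attained. The negative terms in \eqref{eq:step} then sum, over the round, to at most $-\mu\sigma_i\rho_{i,t}^2/25$. Since $\bphi_i^0=0$, the sum of $\xi^2$ over all steps of client $i$ is at most $4E_i$. So the positive terms in \eqref{eq:step} contribute at most $21E/\mu$ in total.

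\underline{Lower bound.} By \eqref{eq:smooth} and $\sigma_i-L_i\ge\sigma_i/2$, for every $t\ge0$,
\begin{equation}\label{eq:low}
\L^t\ge f(\bw^t)+\sum\nolimits_i\Big(\frac{\sigma_i}4\|\bw_i^t-\bw^t\|^2-\|\bphi_i^t\|\,\|\bw_i^t-\bw^t\|\Big)\ge f(\bw^t)-E .
\end{equation}
Summing all the changes of $\L$ and using \eqref{eq:low} at $t=T$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plain}}
Bounding the last term of \eqref{eq:grad} in norm would multiply the drift of $\bw^t$ by $\sigma$. We instead use \eqref{eq:grad} in a round where $\bw^t$ is extreme in the direction of the gradient. There the drift has a favorable sign, and only the factor $L$ remains.
\begin{proof}
Fix a covering block $J$ and put
\[
X:=\frac\sigma2\sum_{t\in J}\|\bd^t\|^2,\qquad Y:=\frac\mu{25}\sum_{t\in J}\sum_{i\in\Omega^t}\sigma_i\rho_{i,t}^2 .
\]
As $\eta_t=1$, the diameter $R$ of $\{\bw^t:t\in J\}$ satisfies $R^2\le2|J|X/\sigma$.

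Let $t_*\in J$, and let $\bv$ be a unit vector with $\langle\bv,\nabla f(\bw^{t_*})\rangle=\|\nabla f(\bw^{t_*})\|$. Choose $t\in J$ to maximize $\langle\bv,\bw^t\rangle$. If client $i$ is selected in some round of $J$ that is at least $t$, let $t_i$ be the first such round. Otherwise let $t_i$ be its last round in $J$. Its state after round $t-1$ is then its state just before or just after round $t_i$. Thus
\[
\|\bw_i^{t-1}-\bw^{t_i}\|+\|\bphi_i^{t-1}\|/\sigma_i\le\rho_{i,t_i},\qquad \langle\bv,\bw^{t_i}-\bw^t\rangle\le0 .
\]
Apply \eqref{eq:grad} at the point $\bw^{t_*}$, recall that $\widehat\bw^t=\bw^t$, and take the inner product with $\bv$:
\begin{align*}
\|\nabla f(\bw^{t_*})\|&\le\sum\nolimits_i\Big(L_iR+(L_i+\sigma_i)\|\bw_i^{t-1}-\bw^{t_i}\|+\|\bphi_i^{t-1}\|\Big)\\
&\le LR+\frac32\sum\nolimits_i\sigma_i\rho_{i,t_i}
\le\sqrt{\frac{2L^2|J|X}{\sigma}}+\frac32\sqrt{\frac{25\sigma Y}{\mu}} .
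\end{align*}
By Cauchy--Schwarz, $\|\nabla f(\bw^{t_*})\|^2\le(57\sigma/\mu+2L^2|J|/\sigma)(X+Y)$. By Lemma \ref{lem:descent}, the quantities $X+Y$ of disjoint blocks sum to at most $\Delta$. This proves \eqref{eq:blocks}, and \eqref{eq:plain} follows. For $\sigma_i=3\sqrt{s_0}L_i$ we have $\sigma=3\sqrt{s_0}L$ and may take $\mu\ge1/3$, which gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clock}}
By \eqref{eq:age}, the mean drift since the last contacts is bounded by a maximal function of the server steps. The errors left by the clients at those contacts are handled by the same maximal inequality, used in dual form.
\begin{proof}
Put $\rho_{i,0}:=\|\bw_i^0-\bw^0\|$. The first inequality in \eqref{eq:low} gives $\sum_i\sigma_i\rho_{i,0}^2\le4\Delta$. Define
\[
a_t:=\|\bd^t\|,\qquad P_t:=\sum\nolimits_ip_i\rho_{i,l_i(t)},\qquad Q^2:=\sum_{l=0}^{T-1}\sum_{i\in\Omega^l}p_i\rho_{i,l}^2 .
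\]
Lemma \ref{lem:descent} yields
\begin{equation}\label{eq:aQ}
\|a\|_\eta^2\le2\Delta/\sigma,\qquad Q^2\le29\Delta/(\mu\sigma).
\end{equation}

\underline{Estimate $\|\nabla f(\bw^t)\|$.} We have $\|\bw^t-\widehat\bw^t\|\le a_t\le(Ma)_t$. For $l<t$ we also have $\|\bw^t-\bw^l\|\le(\theta_t-\theta_l)(Ma)_t$. Apply \eqref{eq:grad} at $\bw^t$ and then use \eqref{eq:age}:
\begin{equation}\label{eq:point}
\frac{\|\nabla f(\bw^t)\|}{\sigma}\le a_t+\frac32\sum\nolimits_ip_i\big(\|\bw^t-\bw^{l_i(t)}\|+\rho_{i,l_i(t)}\big)\le\frac52(Ma)_t+\frac32P_t .
\end{equation}

\underline{Estimate $\|P\|_\eta$.} For $0\le l<T$ and $i\in\Omega^l$, the set $I_{i,l}:=\{t\le T:l_i(t)=l\}$ is an interval starting at $l+1$. Put $S_{i,l}:=\sum_{t\in I_{i,l}}\eta_tP_t$. Then
\[
S_{i,l}^2\le2\sum_{t\in I_{i,l}}\eta_tP_t\sum_{u=l+1}^t\eta_uP_u\le2\sum_{t\in I_{i,l}}\eta_tP_t\,(\theta_t-\theta_{l_i(t)})(MP)_t .
\]
For fixed $i$ these intervals partition $[T]$. So \eqref{eq:age} and Lemma \ref{lem:max} give
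\[
\sum\nolimits_{i,l}p_iS_{i,l}^2\le2\sum\nolimits_t\eta_tP_t(MP)_t\le4\|P\|_\eta^2 .
\]
On the other hand, $\|P\|_\eta^2=\sum_{i,l}p_i\rho_{i,l}S_{i,l}\le Q\,(\sum_{i,l}p_iS_{i,l}^2)^{1/2}$. Hence $\|P\|_\eta\le2Q$.

Combining this with \eqref{eq:point}, Lemma \ref{lem:max} and \eqref{eq:aQ},
\[
\sum_{t=1}^T\eta_t\|\nabla f(\bw^t)\|^2\le\sigma^2(5\|a\|_\eta+3Q)^2\le(5\sqrt2+3\sqrt{29})^2\frac{\sigma\Delta}\mu\le\frac{540\,\sigma\Delta}\mu .
\]
The second claim follows from $\sum_{t\le T}\eta_t=\theta_T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
\begin{proof}
Fix $i$ and let $l:=l_i(t+1)$, which tends to infinity with $t$. By Lemma \ref{lem:descent}, $\rho_{i,l}\to0$. The sum $\sum_{u=l+1}^t\eta_u$ is at most $2s_0$ for \ADMM. For \CADMM\ it is at most $1/p_i$, by Lemma \ref{lem:clock} c). Therefore
\[
\|\bw^t-\bw^l\|^2\le\Big(\sum\nolimits_{u=l+1}^t\eta_u\Big)\sum\nolimits_{u>l}\eta_u\|\bd^u\|^2\to0 .
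\]
It follows that $\bw_i^t-\bw^t\to0$ and $\bphi_i^t\to0$, and so $\bpi_i^t+\nabla h_i(\bw^t)\to0$.

For \ADMM, $\nabla f(\bw^t)\to0$ follows from \eqref{eq:blocks}. For \CADMM, Lemma \ref{lem:clock} b) gives $\theta_t\to\infty$. Let $t'$ be the first round with $\theta_{t'}\ge\theta_t+1$, so that $\theta_{t'}-\theta_t\le2$. Some $u\in(t,t']$ satisfies
\[
\|\nabla f(\bw^u)\|^2\le\sum\nolimits_{j>t}\eta_j\|\nabla f(\bw^j)\|^2,\qquad \|\bw^u-\bw^t\|^2\le2\sum\nolimits_{j>t}\eta_j\|\bd^j\|^2 .
\]
Both tails vanish, by Theorem \ref{thm:clock} and Lemma \ref{lem:descent}. Since $f$ is $L$-smooth, $\nabla f(\bw^t)\to0$.
\end{proof}

\section{Proofs of theorems in Section \ref{sec:lower}}
\subsection{Proof of Proposition \ref{prop:two}}
\begin{proof}
Take $\alpha_i=1/2$, $r_i=1$ and $f_1=f_2=f$, where
\[
f'(w)=-\tfrac\lambda2w+\beta\cos(\pi w/2)\quad\text{on }[-2,2],\qquad \beta:=\tfrac14\min\{\lambda,2-\lambda\}.
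\]
Outside $[-2,2]$, continue $f$ as a $C^1$ function with $f''=\lambda/2$. Then $f$ is coercive, and $f'$ has a Lipschitz constant that is at most $1$ and less than $\lambda$. A local step is the unique solution of $f'(w_i^+)+\lambda w_i^+=f'(w_i)+\lambda w^t$.

Start from $w_1^0=1$ and $w_2^0=-1$. Since $f'(\pm1)=\mp\lambda/2$, the server computes $w^1=0$, and each local step changes the sign of $w_i$. By induction $w^t=0$, $|w_i^t|=1$ and $f'(w^t)=\beta$, which is positive when $\lambda<2$.

If $\lambda=2$ and $k_0$ is even, start instead from $w_1^0=w_2^0=1$. Then $w^1=3/2$ and the local steps alternate between $2$ and $1$. Hence $w_i^t=1$, $w^t=3/2$ and $f'(w^t)=-3/2$ for all $t\ge1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}
\begin{proof}
Let $f(w):=-w+\frac L2(w-\theta_T/\sigma)_+^2$ and $h_i:=p_if$, and start at $0$. We show by induction that $w^t\le\theta_t/\sigma$ for $t\le T$. A client that receives a point $w^l\le\theta_T/\sigma$ moves to $w^l$ and keeps $\pi_i=p_i$. Thus
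\[
\widehat w^t=\sum\nolimits_ip_iw^{l_i(t)}+1/\sigma\le\theta_t/\sigma,
\]
and $w^t$ lies between $w^{t-1}$ and $\widehat w^t$. This completes the induction. So $f'(w^t)=-1$ for $t\le T$, while $L\Delta=\theta_T/\lambda+1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
The main task is to realize the term $s_0^2/\lambda$. We make $\bw^t$ travel along a helix, one turn per block. Light clients with zero loss sit along the last turn, and each is selected just when $\bw^t$ passes close to it. Their pull toward the axis balances a gradient of constant size, while a turn lowers $f$ by only $O(\lambda/s_0)$. As in \cite{drori}, we prescribe the iterates first and build the function afterwards.

\begin{proof}
Write $s:=s_0$.

\underline{Upper bound.} By Lemma \ref{lem:descent}, $\|\nabla f(\bw^t)\|^2\le2L(f(\bw^t)-f^*)\le2L\Delta$. If $T\ge s$, apply \eqref{eq:plain} with $s\lfloor T/s\rfloor\ge T/2$ in place of $T$. These two estimates give the upper bound.

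\underline{The term $\lambda s$.} Take two clients with $p_1=p_2=1/2$. Select the first in every round and the second only in rounds divisible by $s$. Lemma \ref{lem:clock} c) gives $\theta_T\le2\lceil T/s\rceil$, so Proposition \ref{prop:linear} gives $\mathcal R\ge\frac27\min\{1,\lambda s/T\}$.

Let $b\in(0,1/2]$ be a small absolute constant, to be fixed below. Until then, all $O(\cdot)$ constants are independent of $b$. If $s<\lambda/b$, then $s^2/\lambda\le\lambda s/b$ and we are done. So assume $s\ge\lambda/b$, and put $\kappa:=\sqrt{bs/\lambda}\in[1,\sqrt s]$. It remains to prove that $\mathcal R$ is at least a constant times $\min\{1,s^2/(\lambda T)\}$.

\underline{The clients.} Take clients $0,1,\dots,s$, all with $r_i=1$. Let $\alpha_0=1-b/\lambda$, and let $\alpha_j=b/(\lambda s)$ and $f_j\equiv0$ for $j\in[s]$. Then $L=1$, $\sigma=\lambda$, $\sigma_0=\lambda-b\ge1$ and $\sigma_j=b/s$. For $t\ge1$, let $\Omega^t=\{0,j\}$, where $j\in[s]$ and $j\equiv t\pmod s$. This schedule obeys Scheme \ref{sch}. A selected client $j\ge1$ moves to $\bw^t$ and keeps $\bpi_j=0$.

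\underline{The trajectory.} We first work in $\mathbb C\times\R\times\R=\R^4$, with coordinates $(x,y,u)$. Define
\[
\bc(\tau):=\big(\ee^{2\pi\ii\tau},\ 2\pi\tau/\kappa,\ -\ee^{-\tau}\big),\qquad \overline\bw^t:=\bc(t_+/s)\quad(t\in\mathbb Z).
\]
The first three derivatives of $\bc$ are $O(1)$ on $[-4,\infty)$. The points $\overline\bw^t$, $t\ge0$, are at mutual distance at least $4/s$. Indeed, the first coordinate shows this when the indices differ modulo $s$, and the second shows it otherwise.

For $t\ge0$ and $\tau\ge0$, put
\begin{align}
G^t&:=\sigma_0\overline\bw^t+\frac bs\sum_{j=t-s+1}^t\overline\bw^j-\lambda\overline\bw^{t+1},\label{eq:Gt}\\
G(\tau)&:=-\frac\lambda s\bc'(\tau)+b\Big(\int_{\tau-1}^\tau\bc(v_+)\,dv-\bc(\tau)\Big).\nonumber
\end{align}
Since $\lambda/s=b/\kappa^2\le b$, the map $G$ is $O(b)$-Lipschitz. Taylor's formula and a Riemann sum give $\|G^t-G(t/s)\|=O(b/s)$. In particular $\|G^t-G^{t-1}\|=O(b/s)$.

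If $k_0\ge2$, set $\bg^t:=G^t$. If $k_0=1$, set $\bg^0:=G^0$ and $\bg^t:=(\bg^{t-1}+G^t)/2$. In the second case $\bg^t-G^t=\frac12(\bg^{t-1}-G^{t-1})-\frac12(G^t-G^{t-1})$. So in both cases
\begin{equation}\label{eq:g}
\|\bg^t-G(t/s)\|=O(b/s),\qquad \|\bg^t-\bg^{t-1}\|=O(b/s).
\end{equation}

\underline{A potential for $G$.} Write $G=G_0+G_1$, where $G_0$ is obtained by replacing $v_+$ with $v$. Direct integration gives
\[
G_0(\tau)=-b\Big(\big(1+2\pi\ii\kappa^{-2}\big)\ee^{2\pi\ii\tau},\ \ \tfrac\pi\kappa\big(1+2\kappa^{-2}\big),\ \ \big(\kappa^{-2}+\ee-2\big)\ee^{-\tau}\Big).
\]
Moreover, $G_1(\tau)=b\int_{\tau-1}^0(\bc(0)-\bc(v))\,dv$ for $\tau\le1$, and $G_1(\tau)=0$ for $\tau\ge1$. We use the same formula to define $G_1$ for negative $\tau$. Both $G_1$ and $G_1'$ vanish at $\tau=1$. Hence on $[-3,\infty)$ both are $O(b)$ in size and $O(b)$-Lipschitz.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. With $\beta:=\pi b(3+2\kappa^{-2})/\kappa$, define
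\[
H_0:=\chi\Big(\frac{|x|}2\Big)\Big(-\frac b2|x|^2+\frac{2\pi b}{\kappa^2}\,\mathrm{Im}\big(\bar x\,\ee^{\ii\kappa y}\big)\Big)-\beta y+\frac b2\Big(y-\frac{2\pi T}{\kappa s}\Big)_+^2+\frac b2\big(\kappa^{-2}+\ee-2\big)u^2 .
\]
This function is $O(b)$-smooth, and differentiation shows that $\nabla H_0(\bc(\tau))=G_0(\tau)$ for $0\le\tau\le T/s$.

Next, let $H_1(\bw):=0$ for $u\ge-1/\ee$. For $u<-1/\ee$, put $\tau:=-\ln(-u)$ and
\[
H_1(\bw):=\chi\big(\|\bw\|/8\big)\Big(\langle G_1(\tau),\bw-\bc(\tau)\rangle-\int_\tau^1\langle G_1(v),\bc'(v)\rangle\,dv\Big).
\]
On the support of $H_1$ we have $\tau\in[-3,1]$. The gradient of the large bracket is $G_1(\tau)+\langle G_1'(\tau),\bw-\bc(\tau)\rangle\nabla\tau$. So $H_1$ is $O(b)$-smooth and $|H_1|=O(b)$. As $\|\bc(\tau)\|\le8$ on $[0,1]$, we also get $\nabla H_1(\bc(\tau))=G_1(\tau)$ for all $\tau\ge0$.

Thus $H:=H_0+H_1$ satisfies $\nabla H(\overline\bw^t)=G(t/s)$ for $0\le t\le T$. Minimizing the terms in $y$ gives
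\begin{equation}\label{eq:gap}
H(\overline\bw^0)-\inf H\le O(b)+\frac{2\pi\beta T}{\kappa s}+\frac{\beta^2}{2b}=O\Big(b+\frac{\lambda T}{s^2}\Big).
\end{equation}

\underline{Flattening.} Define
\[
h(\bw):=H(\bw)+\sum_{t=0}^T\chi\big(s\|\bw-\overline\bw^t\|\big)\Big(H(\overline\bw^t)+\langle\bg^t,\bw-\overline\bw^t\rangle-H(\bw)\Big).
\]
The $t$th summand vanishes outside the open ball of radius $2/s$ about $\overline\bw^t$, and these balls are disjoint. On that ball, by \eqref{eq:smooth} and \eqref{eq:g}, the large bracket is $O(b/s^2)$, and its gradient is $O(b/s)$ and $O(b)$-Lipschitz. Hence $h$ is $O(b)$-smooth and satisfies the bound \eqref{eq:gap}. Moreover, $\nabla h=\bg^t$ within distance $1/s$ of $\overline\bw^t$.

Now fix $b$ so small that $h$ is $\frac12$-smooth, $\|\bg^t-\bg^{t-1}\|\le1/s$ and $\|\bg^t-G(t/s)\|\le b/2$. Since $\alpha_0\ge1/2$, the choice $h_0=h$ is admissible.

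\underline{The iterates.} Start all variables at $\overline\bw^0$. We claim that after each round $t\le T$:
\begin{itemize}
\item $\bw^t=\overline\bw^t$, and the light clients sit at $\overline\bw^{t-s+1},\dots,\overline\bw^t$;
\item $\bpi_0^t=-\bg^t$ and $\bz_0^t=\sigma_0\overline\bw^t-G^t$.
\end{itemize}
This is true for $t=0$. Suppose it is true for $t-1$. Then \eqref{eq:Gt} gives $\bw^t=\overline\bw^t$, and the selected light client moves from $\overline\bw^{t-s}$ to $\overline\bw^t$. The first local step of client $0$ solves
\[
\nabla h(\bv)-\bg^{t-1}+\sigma_0(\bv-\overline\bw^t)=0 .
\]
The point $\bv=\overline\bw^t-(\bg^t-\bg^{t-1})/\sigma_0$ is within $1/s$ of $\overline\bw^t$, so it is a solution. It is the only one, by strong convexity. The new multiplier is $-\bg^t$. If $k_0=1$, then $\bz_0^t=\sigma_0\overline\bw^t-2\bg^t+\bg^{t-1}=\sigma_0\overline\bw^t-G^t$. If $k_0\ge2$, every later step returns $\overline\bw^t$ and keeps the multiplier, so $\bz_0^t=\sigma_0\overline\bw^t-\bg^t=\sigma_0\overline\bw^t-G^t$. This proves the claim.

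For $s\le t\le T$ we have $G(t/s)=G_0(t/s)$, whose norm is at least $b$. Hence $\|\nabla h(\bw^t)\|\ge b/2$ in these rounds.

\underline{The first block.} Add a fifth coordinate $q$, started at $0$, and let $h_0(\bw,q):=h(\bw)-bq+\frac b2(q-4)_+^2$. This function is still $\frac12$-smooth. The iteration decouples, so the first four coordinates are unchanged.

Let $a:=\lceil s/2\rceil$. At least $s/2$ light clients are absent in rounds $1,\dots,a-1$, and at least $s/2$ are absent in rounds $a+1,\dots,s-1$. So Lemma \ref{lem:clock} c) gives $\theta_s\le4\lambda/b$. The induction in the proof of Proposition \ref{prop:linear} then gives $q^t=b\theta_t/\lambda\le4$ for $t\le s$. In these rounds $\partial f/\partial q=-b$.

Altogether, the gradient of $f$ has norm at least $b/2$ in every round $t\in[T]$, while $L=1$ and $\Delta=O(b+\lambda T/s^2)$. Since $b$ is an absolute constant, the lower bound follows.
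\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
We cut time into intervals, each missed by some set of clients, and let those clients own one link of a chain. The links are those of \cite{carmon}, rescaled according to the weight of their owners.
\begin{proof}
Suppose that $0=t_0<\dots<t_N=T$, and that no client of the nonempty set $S_j$ is selected in rounds $t_{j-1}+1,\dots,t_j-1$. Put $\Lambda:=\sum_{j=1}^N1/p(S_j)$. We first prove a lower bound of order $L\Delta/\Lambda$, and then choose the intervals.

\underline{The chain.} Since $\max_ip_i\le2/3$, there is a set $B$ of clients with $1/3\le p(B)\le2/3$. Let $n:=3N$, and define the sets of owners by
\[
O_{3j-2}:=B,\qquad O_{3j-1}:=[m]\setminus B,\qquad O_{3j}:=S_j\qquad(j\in[N]).
\]
Put $R_k:=\max_{k\le j\le n}2^{k-j}/p(O_j)$ for $k\in[n]$, and $R_0:=R_1$. Then
\[
R_k\ge1/p(O_k),\qquad R_{k-1}\ge R_k/2,\qquad \sum\nolimits_{k=1}^nR_k\le2\sum\nolimits_{k=1}^n1/p(O_k)\le14\Lambda .
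\]

Fix smooth, nonnegative, nondecreasing functions $\Psi$ and $\Phi$ that are bounded together with their first two derivatives. Require that $\Psi=0$ on $(-\infty,\frac12]$, $\Psi=1$ on $[1,\infty)$ and $\Phi'\ge1$ on $[-1,1]$. Let
\[
\Gamma(x,y):=\Psi(-x)\Phi(-y)-\Psi(x)\Phi(y).
\]
Both partial derivatives of $\Gamma$ are nonpositive. Also $\nabla\Gamma(0,y)=0$, and $\partial_y\Gamma\le-1$ when $|x|\ge1\ge|y|$. Choose an absolute constant $C$ such that $|\Gamma|\le C$ and $\Gamma$ is $C$-smooth. For $\bw=(w_1,\dots,w_n)$ and $w_0:=R_0$, define
\[
F_k(\bw):=R_k\,\Gamma\Big(\frac{w_{k-1}}{R_{k-1}},\frac{w_k}{R_k}\Big),\qquad h_i:=\frac L{8C}\sum_{k:\,i\in O_k}\frac{p_i}{p(O_k)}F_k .
\]
Each $F_k$ is $(4C/R_k)$-smooth, so $F_k/p(O_k)$ is $4C$-smooth. Links of the same parity involve disjoint coordinates. Hence $h_i$ is $p_iL$-smooth, as required. Furthermore $f=\frac L{8C}\sum_kF_k$, and so $\Delta\le\frac72L\Lambda$.

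Suppose $w_n=0$, and let $k\ge1$ be the first index with $|w_k|<R_k$. Then $\partial F_k/\partial w_k\le-1$, and the next link, if there is one, contributes a nonpositive amount. Therefore $\Delta>0$ and
\begin{equation}\label{eq:chain}
\|\nabla f(\bw)\|^2\ge\frac{L^2}{64C^2}\ge\frac{L\Delta}{224\,C^2\Lambda}\qquad\text{whenever }w_n=0 .
\end{equation}

\underline{Progress of an algorithm.} Since $\nabla\Gamma(0,y)=0$, the set $[k]$ is closed for every client outside $O_{k+1}$, where $[0]=\emptyset$. We show by induction that $V^{t_j}\subseteq[3j-1]$ for $j\ge1$. We may assume $V^{t_{j-1}}\subseteq[3j-3]$. The set $[3j-3]$ is closed for clients outside $B$, and $[3j-2]$ is closed for clients in $B$. So $V^{t_{j-1}+1}\subseteq[3j-1]$. The set $[3j-1]$ is closed for every client selected in rounds $t_{j-1}+1,\dots,t_j-1$, which completes the induction. Thus $w_n^t=0$ for all $t\le T$, and \eqref{eq:chain} applies to every output.

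\underline{Proof of a).} Fix $t\ge1$ and relabel the clients so that $l_1(t)\le\dots\le l_m(t)$. Put $P_k:=p_1+\dots+p_k$ and $a_k:=\theta_t-\theta_{l_k(t)}$. Since $\sum_kp_k/P_k\le1+\ln(1/p_1)\le K$, identity \eqref{eq:age} gives
\[
1=\sum\nolimits_k\frac{p_k}{P_k}\,P_ka_k\le K\max_kP_ka_k .
\]
Let $k$ attain the maximum, and put $t':=l_k(t)$ and $S:=\{1,\dots,k\}$. No client of $S$ is selected strictly between $t'$ and $t$, and $1/p(S)\le K(\theta_t-\theta_{t'})$. Start at $t=T$ and repeat with $t'$ in place of $t$ until $0$ is reached. This produces intervals with $\Lambda\le K\theta_T$.

\underline{Proof of b).} Select the clients of $B$ only in rounds divisible by $s_0$, and all other clients in every round. Take $t_j:=\min\{js_0,T\}$ and $S_j:=B$. Then $\Lambda\le3\lceil T/s_0\rceil$, and \eqref{eq:chain} gives the claim.
\end{proof}

\end{document}
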